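\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newcommand{\data}{\mathbb D_n}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\mX}{\mathcal X}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{\bf Exact contraction rates of plug-in Gaussian processes for derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple Bayesian way to infer the derivatives of a regression function is to differentiate a Gaussian process posterior. Liu and Li showed that, for kernels with Fourier eigenfunctions, this is minimax in $L_2$ up to logarithmic factors. They also showed that marginal likelihood tuning adapts when the coefficients of the truth are bounded below. We remove the logarithms, the lower bound and the Fourier structure. For every kernel of Sobolev type, in every dimension, the empirical Bayes posterior attains the exact minimax $L_2$ rate for the function and its derivatives. We then settle the corresponding question in the supremum norm. On a smooth domain, the Mat\'ern posterior attains the exact minimax uniform rate up to the boundary, with one data-driven hyperparameter for all derivative orders. Marginal likelihood does not find this hyperparameter. We determine its exact worst-case rate in every $L_p$ norm: for derivatives of order $j$ of a $\beta$-H\"older function of $d$ variables, it is minimax if and only if $p<(2\beta+d)/(\beta-j)$.
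\end{abstract}

\section{Introduction}

Suppose that the data $\data=\{X_i,Y_i\}_{i=1}^n$ are independent copies from the model
\[
Y_i=f_0(X_i)+\eps_i,\qquad \eps_i\sim N(0,\sigma_0^2),
\]
where $X_i$ has a density $p_X$ on a compact $d$-dimensional set $\mX$ and is independent of $\eps_i$. Both $f_0$ and $\sigma_0$ are unknown. The targets of inference are $f_0$ and its derivatives. The plug-in method puts a Gaussian process (GP) prior on the function, tunes it once, and differentiates the posterior as often as needed.

\citet{LL} gave a theoretical justification of this method for $d=1$. For a uniform design and a kernel with Fourier eigenfunctions, their Theorem~4 gives the minimax $L_2$ rate up to a logarithmic factor. Their Theorem~9 extends this to empirical Bayes tuning, provided that all large-index Fourier coefficients of $f_0$ obey a lower bound. They leave other kernels and the supremum norm to future work.

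For deterministic tuning more is known. \citet{FS} obtain Sobolev-norm rates for kernel ridge regression, which is the posterior mean. Pointwise or uniform bounds are due to \citet{YBP} under eigenfunction conditions, to \citet{TZ} for targets in the reproducing kernel Hilbert space (RKHS), and to \citet{YG} for B-spline priors. The closest recent work is \citet{HL}. With a kernel matched to the known smoothness, they prove exact $L_2$ rates for derivatives for every Sobolev-equivalent RKHS, and exact uniform rates for a kernel that is diagonal in a wavelet basis. They also show that norm equivalence alone does not give the optimal uniform bias, and they bound the population bias of the periodic Bessel kernel. Integrated $L_2$ posterior rates under random design are studied by \citet{Rosa}, and Sobolev-norm rates in exponential families by \citet{DFG}.

Marginal likelihood tuning has been analyzed in sequence models \citep{SVZ,KSVZ} and in fixed design regression \citep{SV,RS,SK}, mostly under quadratic loss. \citet{HRS} show that posterior adaptation depends on the loss, and \citet{RR} show that several hierarchical GPs are not spatially adaptive.

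In this article we ask whether the empirical Bayes plug-in posterior is exactly minimax, for all derivatives, in both $L_2$ and $L_\infty$. Theorem~\ref{thm:L2} answers yes for $L_2$, for all Sobolev-type kernels and with no lower bound on $f_0$. Theorem~\ref{thm:sup} shows that the ordinary Mat\'ern prior can be tuned, adaptively, to be exactly minimax in $L_\infty$ on the whole domain. Theorem~\ref{thm:Lp} shows that empirical Bayes loses a power of $n$ in $L_\infty$, and gives its exact rate in each $L_p$. Two facts drive the proofs. The marginal likelihood maximizer automatically obeys a Lepski-type inequality in a quadratic norm. In addition, the empirical equivalent kernel of a Mat\'ern prior is uniformly integrable, even at the boundary.

We use the following notation. For a multi-index $k$ of order $|k|$, the partial derivative is $\partial^k$. The norm $\|\cdot\|_p$ refers to Lebesgue measure, and $\langle f,g\rangle_n=n^{-1}\sum_if(X_i)g(X_i)$ has norm $\|\cdot\|_n$. We write $H^s_q$ for Bessel potential spaces, $H^s=H^s_2$, $B^s_{q,\infty}$ for Besov spaces, and $q'=q/(q-1)$. Spaces on $\mX$ are defined by restriction; their standard embedding, interpolation and extension properties \citep{Tr} are used freely. The relation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $n$ and of the scale parameters, and $a\asymp b$ means $a\lesssim b\lesssim a$.

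\section{Main results}\label{sec:main}

\subsection{The plug-in posterior and its tuning}

We use the prior $f\sim\mathrm{GP}(0,\sigma^2(n\lambda)^{-1}K)$ of \citet{LL}. The posterior $\Pi_{\sigma,\lambda}(\cdot\mid\data)$ is Gaussian, with mean
\[
\hat f_\lambda(x)=K(x,X)[K(X,X)+n\lambda I]^{-1}Y.
\]
Put $G=K(X,X)/n$ and
\[
S_\lambda=G(G+\lambda I)^{-1},\qquad Q(\lambda)=Y^T(I-S_\lambda)Y,\qquad L(\lambda)=\log\det(I+G/\lambda).
\]
Up to a constant, minus twice the log marginal likelihood is $n\log\sigma^2+L(\lambda)+Q(\lambda)/\sigma^2$. Its unrestricted minimizer is
\begin{equation}\label{eq:mmle}
\hat\lambda\in\underset{0<\lambda\le\infty}{\operatorname{argmin}}\{n\log Q(\lambda)+L(\lambda)\},\qquad \hat\sigma^2=Q(\hat\lambda)/n .
\end{equation}
The value $\lambda=\infty$ stands for the point mass at $f=0$. A minimizer exists with probability tending to one (Lemma~\ref{lem:mmle}), and any measurable choice is allowed. The empirical Bayes posterior is $\hat\Pi=\Pi_{\hat\sigma,\hat\lambda}$.

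Our assumptions are as follows.

\medskip\noindent\textbf{Assumption (A).} $\mX$ is the closure of a bounded Lipschitz domain in $\bbR^d$, or is the $d$-dimensional torus. The density $p_X$ is bounded and bounded away from zero.

\medskip\noindent\textbf{Assumption (B).} The RKHS $\bbH$ of $K$ is $H^\alpha(\mX)$, with equivalent norms, for some $\alpha>d/2$. We put $\nu=\alpha-d/2$.

\medskip\noindent\textbf{Assumption (C).} $\mX\subset\bbR^d$ has a $C^\infty$ boundary (it is an interval if $d=1$), and $K$ is a Mat\'ern kernel of any smoothness $\nu=\alpha-d/2>0$. That is, for some $\kappa>0$,
\[
K(x,x')\propto\int_{\bbR^d}e^{i\xi\cdot(x-x')}(\kappa^2+|\xi|^2)^{-\alpha}\,d\xi .
\]

Assumption (C) implies (B). We consider derivatives with $|k|<\nu$, which is the usual condition for Mat\'ern sample paths to have them.

Let $\mathcal C^\beta$ be a fixed centered ball of the H\"older--Zygmund space $B^\beta_{\infty,\infty}(\mX)$. Let $\mathcal S^\beta$ be a fixed centered ball of $B^\beta_{2,\infty}(\mX)$ if $\beta<\alpha$, and of $H^\alpha(\mX)$ if $\beta=\alpha$. The space $B^\beta_{2,\infty}$ contains both $H^\beta$ and $B^\beta_{\infty,\infty}$. A posterior $\Pi$ \emph{contracts over $\mathcal F$ at rate $\epsilon_n$ for $(k,p)$} if, for every $M_n\to\infty$,
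\[
\sup_{f_0\in\mathcal F}\EE_{f_0}\Pi\big(\|\partial^k(f-f_0)\|_p>M_n\epsilon_n\mid\data\big)\to0 .
\]
The minimax rate over $\mathcal C^\beta$ is $n^{-(\beta-|k|)/(2\beta+d)}$ for $p<\infty$, and $(\log n/n)^{(\beta-|k|)/(2\beta+d)}$ for $p=\infty$ \citep{Stone}. The first of these is also the minimax $L_2$ rate over $\mathcal S^\beta$.

\subsection{Exact adaptation under quadratic loss}

\begin{theorem}\label{thm:L2}
Suppose that (A) and (B) hold.

(a) For every $0<\beta\le\alpha$ and $|k|<\min(\beta,\nu)$, the posterior $\hat\Pi$ contracts over $\mathcal S^\beta$ at the minimax rate $n^{-(\beta-|k|)/(2\beta+d)}$ for $(k,2)$.

(b) The range $\beta\le\alpha$ cannot be enlarged. For every nonzero $f_0\in\bbH$, however smooth, and every $|k|<\nu$, there is $c>0$ such that
\[
\EE_{f_0}\hat\Pi\big(\|\partial^k(f-f_0)\|_2\le c\,n^{-(\alpha-|k|)/(2\alpha+d)}\mid\data\big)\to0.
\]
\end{theorem}

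The kernels $K_\alpha$ of \citet{LL} satisfy (B) on the circle. Part (a) therefore sharpens their Theorem~9 and applies to whole balls. It also drops their conditions $\beta>k+1/2$ and $\alpha>(2\beta+1)/(4\beta-2)$. The same proof applies to a deterministic $\lambda\asymp n^{-2\alpha/(2\beta+d)}$. This removes the logarithm from their Theorem~4 and widens its range from $k<\alpha-3/2$ to $k<\alpha-1/2$. Part (b) is the regression counterpart of the saturation found by \citet{SVZ} in white noise.

\subsection{Minimax optimality in the supremum norm}

From now on we often index by the bandwidth $h=\lambda^{1/(2\alpha)}$. Thus we write $\hat f_h$, $S_h$, $Q(h)$, $L(h)$, and $\hat h=\hat\lambda^{1/(2\alpha)}$.

Let $h_n=\{(\log n)^2/n\}^{1/d}$, and let $\mathcal G$ be the set of powers of $1/2$ in $[h_n,1]$. Following \citet{Lep}, let $\tilde h$ be the largest $h\in\mathcal G$ such that
\begin{equation}\label{eq:lepski}
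\|\partial^j(\hat f_h-\hat f_\rho)\|_\infty\le C_0\hat\sigma\rho^{-|j|}\sqrt{\frac{\log n}{n\rho^d}}\quad\text{for all $\rho\in\mathcal G$ with $\rho\le h$ and all $|j|<\nu$}.
\end{equation}
Here $C_0$ is a sufficiently large constant that depends only on $K$, $\mX$ and the bounds on $p_X$.

\begin{theorem}\label{thm:sup}
Suppose that (A) and (C) hold, and let $0<\beta<\alpha$. Take either
\[
\lambda\asymp(\log n/n)^{2\alpha/(2\beta+d)}\qquad\text{or}\qquad\lambda=\tilde h^{2\alpha}.
\]
Then, for every $|k|<\min(\beta,\nu)$, the posterior $\Pi_{\hat\sigma,\lambda}$ contracts over $\mathcal C^\beta$ at the minimax rate $(\log n/n)^{(\beta-|k|)/(2\beta+d)}$ for $(k,\infty)$.
\end{theorem}

The supremum is over all of $\mX$. The second choice of $\lambda$ depends on neither $\beta$ nor $k$. No smoothness of $p_X$ is required. By the counterexamples of \citet{HL}, the bias bound behind this theorem fails if (C) is weakened to (B).

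\subsection{The exact rates of empirical Bayes}

For $|k|<\beta$ and $1\le p\le\infty$, put $p_k=(2\beta+d)/(\beta-|k|)$, which exceeds $2$, and define
\[
r_n(k,p)=\begin{cases}
n^{-\frac{\beta-|k|}{2\beta+d}},&p<p_k,\\[2pt]
(\log n/n)^{\frac{\beta-|k|}{2\beta+d}},&p=p_k,\\[2pt]
n^{-\frac{\beta-|k|+d/p}{2\beta+2d}},&p>p_k.
\end{cases}
\]

\begin{theorem}\label{thm:Lp}
Let $0<\beta<\alpha$.

(a) Under (A) and (C), $\hat\Pi$ contracts over $\mathcal C^\beta$ at rate $r_n(k,p)$ for $(k,p)$, for all $|k|<\min(\beta,\nu)$ and $1\le p\le\infty$.

(b) Under (A) and (B), there is a sequence $F_n\in\mathcal C^\beta$ with the following property. For all such $k$ and $p$, there is $c>0$ with
\[
\EE_{F_n}\hat\Pi\big(\|\partial^k(f-F_n)\|_p\le c\,r_n(k,p)\mid\data\big)\to0 .
\]
\end{theorem}

Empirical Bayes is thus minimax exactly when $p<p_k$. For example, let $d=1$ and $\beta=2$. Its uniform rate for $f_0'$ is $n^{-1/6}$, while the same Mat\'ern prior tuned by \eqref{eq:lepski} achieves $(\log n/n)^{1/5}$. By part (b), no other Sobolev-type kernel of order $\alpha>\beta$ avoids this loss.

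\begin{remark}
Theorems~\ref{thm:sup} and~\ref{thm:Lp}(a) do not cover the endpoint $\beta=\alpha$, or domains with corners when $d\ge2$. We also do not treat the analytic classes considered by \citet{LL}.
\end{remark}

\section{Analysis of key quantities}\label{sec:key}

Dividing $Y$ by $\sigma_0$, we assume that $\sigma_0=1$. Assumptions (A) and (B) are in force, and all $O_P$ statements are uniform over the class containing $f_0$. Put
\[
h_*=n^{-1/(2\beta+d)},\qquad h^*=n^{-1/(2\beta+2d)},\qquad \lambda_n=h_n^{2\alpha}.
\]
On $\bbH$ define
\[
a_h(f,g)=\langle f,g\rangle_n+h^{2\alpha}\langle f,g\rangle_\bbH,\qquad \|f\|_h^2=a_h(f,f).
\]
The symbols $\|\cdot\|_h$ and $\|\cdot\|_\rho$ with a bandwidth subscript always denote this norm.

The posterior is the law of $\hat f_h+\sigma n^{-1/2}\sum_jz_je_j$, where the $z_j$ are independent standard normals and $(e_j)$ is any $a_h$-orthonormal basis of $\bbH$. We write $\hat f_h=f_h+Z_h$, where $f_h$ is the fit to $\bm f=(f_0(X_i))_{i\le n}$ and $Z_h$ is the fit to $\eps=(\eps_i)_{i\le n}$.

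The fit $\phi_h$ to a vector $y$ minimizes $J_h(\phi)=n^{-1}\sum_i(y_i-\phi(X_i))^2+h^{2\alpha}\|\phi\|_\bbH^2$, and
\begin{equation}\label{eq:quad}
nJ_h(\phi_h)=y^T(I-S_h)y,\qquad J_h(\phi)-J_h(\phi_h)=\|\phi-\phi_h\|_h^2 .
\end{equation}

Extend $f_0$ to a compactly supported function on $\bbR^d$ (no extension is needed on the torus). Let $f_0=\sum_\rho\psi_\rho$ be its Littlewood--Paley decomposition, with $\rho\in\{1,1/2,1/4,\dots\}$, and put $\bar f_h=\sum_{\rho\ge h}\psi_\rho$. For $h\le1$ and $|k|<\beta$,
\begin{align}
\|\partial^k(f_0-\bar f_h)\|_2&\lesssim h^{\beta-|k|},& \|\bar f_h\|_\bbH&\lesssim h^{\beta-\alpha}&&\text{on }\mathcal S^\beta,\label{eq:appS}\\
\|\partial^k(f_0-\bar f_h)\|_\infty&\lesssim h^{\beta-|k|},& \|\partial^j\psi_\rho\|_\infty&\lesssim\rho^{\beta-|j|}\ \text{ for all }j&&\text{on }\mathcal C^\beta.\label{eq:appC}
\end{align}

The first lemma describes the design. Let $u_1\ge\dots\ge u_n$ be the eigenvalues of $G$. Let $\mu_i$ be the eigenvalues of the integral operator of $K$ under $p_X$. By (A) and (B), $\mu_i\asymp i^{-2\alpha/d}$.

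\begin{lemma}\label{lem:design}
There are events $\mathcal A_n$, depending only on the design, with $\PP(\mathcal A_n)\to1$, on which the following hold. For $h_n\le h\le1$, $f\in\bbH$, $|k|<\nu$ and some $\vartheta>0$,
\begin{gather}
\|f\|_h\asymp\|f\|_2+h^\alpha\|f\|_\bbH,\qquad \tr S_h+L(h)\lesssim h^{-d},\label{eq:equiv}\\
\|\partial^kf\|_2\lesssim h^{-|k|}\|f\|_h,\qquad\|\partial^kf\|_\infty\lesssim h^{-|k|-d/2}\|f\|_h,\label{eq:embed}\\
|\partial^kf(x)-\partial^kf(y)|\lesssim h^{-|k|-d/2}(|x-y|/h)^\vartheta\|f\|_h.\label{eq:holder}
\end{gather}
Moreover $(\mu_i-\lambda_n)/2\le u_i\le2(\mu_i+\lambda_n)$ for $i\le n$, and $u_n\ge n^{-C}$.
\end{lemma}

We work on $\mathcal A_n$ from here on. The next lemma controls the Gaussian terms. Let $s_{k,p}(h)=h^{-|k|}(nh^d)^{-1/2}$ for $p<\infty$, and $s_{k,\infty}(h)=h^{-|k|}(nh^d/\log n)^{-1/2}$.

\begin{lemma}\label{lem:gauss}
Let $h_n\le h\le1$, $|k|<\nu$ and $1\le p\le\infty$.

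(a) For every $h'\ge h$, the posterior expectation of $\|\partial^k(f-\hat f_{h'})\|_p$ at bandwidth $h'$ is $\lesssim\sigma s_{k,p}(h)$.

(b) $\EE[\sup_{h'\ge h}\|\partial^kZ_{h'}\|_p\mid X]\lesssim s_{k,p}(h)$.

(c) $\PP(\|\partial^kZ_h\|_\infty>C_1s_{k,\infty}(h)\mid X)\le1/n$, where $C_1$ depends only on $K$, $\mX$ and the bounds on $p_X$.

(d) For each $\eta>0$, $\ \eps^TS_{h'}\eps\le(1+\eta)\tr S_{h'}+O_P(1)$ uniformly in $h'>0$.
\end{lemma}

The third lemma gives the two properties of the marginal likelihood that we need. It provides no upper bound on $\hat h$. Part (a) replaces such a bound, and this is why no lower bound on $f_0$ is required.

\begin{lemma}\label{lem:mmle}
(a) For every $0<h\le\hat h$,
\[
n\|\hat f_{\hat h}-\hat f_h\|_h^2\le Q(\hat h)-Q(h)\le\hat\sigma^2L(h),\qquad n\|Z_{\hat h}-Z_h\|_h^2\le\eps^TS_h\eps .
\]

(b) Let $f_0\in\mathcal S^\beta$ with $0<\beta\le\alpha$. With probability tending to one, the minimum in \eqref{eq:mmle} is attained and $1/4\le\hat\sigma^2\le2$. Moreover $h_*/\hat h=O_P(1)$.
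\end{lemma}

The last lemma is the uniform bias bound. It is the only place where (C) is used. For smoothing splines, bounds of this kind on the equivalent kernel go back to \citet{Ny}. Our setting differs in that the Mat\'ern norm on a domain is nonlocal.

\begin{lemma}\label{lem:bias}
Under (C), let $f_0\in\mathcal C^\beta$ with $0<\beta<\alpha$. For $h_n\le h\le1$ and $|k|<\nu$,
\[
\|\partial^k(f_h-\bar f_h)\|_\infty\lesssim h^{\beta-|k|}.
\]
In particular, $\|\partial^k(f_h-f_0)\|_\infty\lesssim h^{\beta-|k|}$ if also $|k|<\beta$.
\end{lemma}

\appendix
\section{Proofs}

\subsection{Proofs in Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
(a) Fix $\delta>0$. By Lemma~\ref{lem:mmle}(b), there is $c>0$ such that, for large $n$ and with probability at least $1-\delta$, we have $\hat\sigma^2\le2$ and $\hat h\ge h:=ch_*$. On this event write
\[
f-f_0=(f-\hat f_{\hat h})+(\hat f_{\hat h}-\hat f_h)+Z_h+(f_h-\bar f_h)+(\bar f_h-f_0).
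\]
Since $s_{k,2}(h)\asymp h^{\beta-|k|}$, Lemma~\ref{lem:gauss}(a,b) controls the first and third terms. The last term is controlled by \eqref{eq:appS}.

For the second term, Lemma~\ref{lem:mmle}(a) and \eqref{eq:equiv} give $\|\hat f_{\hat h}-\hat f_h\|_h^2\lesssim(nh^d)^{-1}\asymp h^{2\beta}$. For the fourth, \eqref{eq:quad}, \eqref{eq:appS} and Markov's inequality give
\begin{equation}\label{eq:B}
\|f_h-\bar f_h\|_h^2+n^{-1}\bm f^T(I-S_h)\bm f=\|f_0-\bar f_h\|_n^2+h^{2\alpha}\|\bar f_h\|_\bbH^2=O_P(h^{2\beta}).
\end{equation}
By \eqref{eq:embed}, the $k$-th derivatives of these two terms have $L_2$ norm $O_P(h^{\beta-|k|})$. Apply Markov's inequality under the posterior, and then let $\delta\to0$.

(b) The argument above, with $\beta=\alpha$ and $k=0$, shows that $\|\hat f_{\hat h}-f_0\|_2\to0$ in probability. Hence, with probability tending to one, $\hat\lambda<\infty$ and $\|\hat f_{\hat h}\|_\bbH\gtrsim1$. Using $\hat f_{\hat h}$ as a competitor at the parameter $\hat\lambda/2$, and then Lemma~\ref{lem:mmle}(a), we get
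\[
\tfrac12n\hat\lambda\|\hat f_{\hat h}\|_\bbH^2\le Q(\hat\lambda)-Q(\hat\lambda/2)\le\hat\sigma^2L(\hat\lambda/2)\lesssim\max(1,\hat h^{-d}).
\]
Thus $\hat h\lesssim h:=n^{-1/(2\alpha+d)}$.

Let $V$ be the span of $J\asymp h^{-d}$ disjointly supported translates of a smooth bump of width $h$. By \eqref{eq:equiv}, every $\phi\in V$ satisfies
\[
a_{\hat h}(\phi,\phi)\lesssim\|\phi\|_2^2\lesssim h^{2|k|}\|\partial^k\phi\|_2^2.
\]
Choose the basis $(e_j)$ so that its first $J$ elements span $V$. Condition on the other coordinates and apply Anderson's inequality. The posterior probability in the statement is then at most $\PP(\chi^2_J\le Cc^2nh^{2\alpha})$. Since $nh^{2\alpha}\asymp J$, this tends to zero when $c$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
If $h\asymp(\log n/n)^{1/(2\beta+d)}$, then $s_{k,\infty}(h)\asymp h^{\beta-|k|}$. The claim for deterministic $\lambda$ follows from Lemmas~\ref{lem:gauss}, \ref{lem:mmle}(b) and \ref{lem:bias}.

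For the adaptive choice, take $h\in\mathcal G$ with $h/2<c(\log n/n)^{1/(2\beta+d)}\le h$. For $\rho\in\mathcal G$, $\rho\le h$ and $|j|<\nu$, Lemma~\ref{lem:bias} and \eqref{eq:appC} give
\[
\|\partial^j(f_h-f_\rho)\|_\infty\lesssim\sum_{\rho'\in\mathcal G,\ \rho\le\rho'\le h}(\rho')^{\beta-|j|}\lesssim h^\beta\rho^{-|j|}.
\]
If $c$ is small, the left side is therefore at most $C_1s_{j,\infty}(\rho)$. By Lemma~\ref{lem:gauss}(c) and a union bound, with probability tending to one we have $\|\partial^j(Z_h-Z_\rho)\|_\infty\le2C_1s_{j,\infty}(\rho)$ for all these $\rho$ and $j$.

Also $\hat\sigma\ge1/2$ with probability tending to one. So $h$ satisfies \eqref{eq:lepski} when $C_0\ge6C_1$, and hence $\tilde h\ge h$. The definition of $\tilde h$ then gives $\|\partial^k(\hat f_{\tilde h}-\hat f_h)\|_\infty\lesssim s_{k,\infty}(h)$. Lemma~\ref{lem:gauss}(a) bounds the posterior spread at $\tilde h$ by the same quantity. The deterministic case bounds $\hat f_h-f_0$ and finishes the proof.
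\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}(a)]
Put $\gamma=\beta-|k|$. Work on an event of probability at least $1-\delta$ on which $\hat h\ge h_0:=ch_*$, $\hat\sigma^2\le2$, and $\eps^TS_\rho\eps\lesssim\rho^{-d}$ for all $\rho\in[h_0,1]$. Constants may depend on $\delta$. Since $s_{k,p}(h_0)\lesssim r_n(k,p)$, Lemma~\ref{lem:gauss}(a,b) controls $f-\hat f_{\hat h}$ and $Z_{\hat h}$. It remains to bound $b=\partial^k(f_{\hat h}-f_0)$.

Let $\rho\in[h_0,1]$. If $\rho\ge\hat h$, Lemma~\ref{lem:bias} gives $\|b\|_\infty\le C_2\rho^\gamma$. If $\rho<\hat h$, write $b=\partial^k(f_\rho-f_0)+b_\rho$. The first term is bounded by $C_2\rho^\gamma$. Both inequalities of Lemma~\ref{lem:mmle}(a) together give $\|f_{\hat h}-f_\rho\|_\rho^2\lesssim(n\rho^d)^{-1}$. By \eqref{eq:embed},
\[
\|b_\rho\|_2^2\lesssim n^{-1}\rho^{-d-2|k|},\qquad\|b_\rho\|_\infty\lesssim n^{-1/2}\rho^{-d-|k|}.
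\]
Taking $\rho=h^*$ gives $\|b\|_\infty\lesssim(h^*)^\gamma$ in both cases. This settles $p=\infty$.

For general $\rho$, Chebyshev's inequality gives, again in both cases,
\[
\operatorname{Leb}\{|b|>2C_2\rho^\gamma\}\lesssim n^{-1}\rho^{-2\beta-d}=n^{-1}(\rho^\gamma)^{-p_k}.
\]
Integrating the distribution function, we obtain
\[
\|b\|_p^p\lesssim h_*^{\gamma p}+n^{-1}\int_{2C_2h_0^\gamma}^{C(h^*)^\gamma}y^{p-p_k-1}\,dy .
\]
The right side has order $h_*^{\gamma p}$ if $p<p_k$, order $\log n/n$ if $p=p_k$, and order $(h^*)^{\gamma p+d}$ if $p>p_k$. In each case this is $r_n(k,p)^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}(b)]
We construct a function that the marginal likelihood cannot distinguish from zero.

\emph{Step 1: construction.} For each dyadic $\rho\in[h_*,h^*]$, let
\[
N_\rho=\lceil c_1/(n\rho^{2\beta+2d})\rceil\asymp1/(n\rho^{2\beta+2d}).
\]
Then $\sum_\rho N_\rho\rho^d\lesssim c_1+o(1)$. For small $c_1$ we can therefore place $N_\rho$ dyadic cubes of side $\rho$, for every $\rho$, disjointly inside $\mX$.

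Fix a finite-dimensional subspace of $C_c^\infty((0,1)^d)$ whose dimension exceeds that of the polynomials of degree at most $\alpha$. On each cube choose a unit vector of this subspace which, once rescaled to the cube, is orthogonal to those polynomials under $p_X$. Let $\Phi_\rho$ be $\delta\rho^\beta$ times the sum of these bumps of side $\rho$, and put $F_n=\sum_\rho\Phi_\rho$.

The supports are disjoint, so $F_n\in\mathcal C^\beta$ for small $\delta$. Also $\|\Phi_\rho\|_2^2\lesssim\delta^2/(n\rho^d)$. All norms on the fixed subspace are equivalent, so for $p<\infty$
\[
\|\partial^kF_n\|_p^p\asymp\delta^p\sum_\rho N_\rho\rho^{d+(\beta-|k|)p}\asymp\frac{\delta^p}n\sum_\rho\rho^{(\beta-|k|)(p-p_k)}.
\]
Hence $\|\partial^kF_n\|_p\asymp\delta\,r_n(k,p)$. This also holds for $p=\infty$.

\emph{Step 2: the signal is small at every bandwidth.} Take $f_0=F_n$. We claim that, with probability tending to one,
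\begin{equation}\label{eq:hidden}
\bm f^TS_h\bm f=n\sup_{\phi\in\bbH}\frac{\langle F_n,\phi\rangle_n^2}{\|\phi\|_h^2}\lesssim\delta^2h^{-d}\qquad\text{for all }h_n\le h\le1 .
\end{equation}
Piecewise polynomial approximation and the vanishing moments give
\[
\Big|\int\Phi_\rho\,\phi\,p_X\Big|\lesssim\|\Phi_\rho\|_2\min(\|\phi\|_2,\rho^\alpha\|\phi\|_\bbH).
\]
Because $\alpha>d/2$, it follows that
\[
\Big|\int F_n\phi\,p_X\Big|\lesssim\delta\|\phi\|_h\sum_\rho(n\rho^d)^{-1/2}\min\{1,(\rho/h)^\alpha\}\lesssim\delta(nh^d)^{-1/2}\|\phi\|_h .
\]

Next, the functional $\phi\mapsto\langle F_n,\phi\rangle_n-\int F_n\phi\,p_X$ is an average of independent centered functionals. Consider its dual norm with respect to the Hilbert norm $(\|\phi\|_2^2+h^{2\alpha}\|\phi\|_\bbH^2)^{1/2}$. Point evaluations have squared dual norm $\lesssim h^{-d}$. So the expected squared dual norm of our functional is
\[
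\lesssim\|F_n\|_2^2/(nh^d)\lesssim h_*^{2\beta}/(nh^d).
\]
Markov's inequality and a union bound over the $O(\log n)$ dyadic values of $h$ prove \eqref{eq:hidden}.

\emph{Step 3: the selected bandwidth is large.} Let $h_1=1/\log n$. By Lemma~\ref{lem:mmle}(b), $\hat h\ge h_n$ with probability tending to one. Suppose that $\hat h\le h_1$. For any $\eta\in(0,1)$, Lemma~\ref{lem:gauss}(d) and \eqref{eq:hidden} give
\[
Y^TS_{\hat h}Y\le(1+\eta)\eps^TS_{\hat h}\eps+(1+\eta^{-1})\bm f^TS_{\hat h}\bm f\le\tr S_{\hat h}+\{C\eta+C\delta^2/\eta+o_P(1)\}\hat h^{-d}.
\]
In particular $Y^TS_{\hat h}Y=o_P(n)$, so $\hat\sigma^2=(Y^TY-Y^TS_{\hat h}Y)/n=1+o_P(1)$. Comparing $\hat\lambda$ with $\lambda=\infty$ in \eqref{eq:mmle} gives
\[
L(\hat h)\le n\log\{1+Y^TS_{\hat h}Y/Q(\hat h)\}\le Y^TS_{\hat h}Y/\hat\sigma^2 .
\]
On the other hand, $\log(1+t)-t/(1+t)$ is nonnegative and increasing for $t\ge0$. Lemma~\ref{lem:design} therefore gives
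\[
L(\hat h)-\tr S_{\hat h}\ge(\log2-\tfrac12)\,\#\{i:u_i\ge\hat\lambda\}\gtrsim\hat h^{-d}.
\]
The last three displays are incompatible if we choose $\eta$ small and then $\delta$ small. Hence $\hat h>h_1$ with probability tending to one.

\emph{Step 4: conclusion.} On this event,
\[
\|\hat f_{\hat h}\|_{h_1}^2\le Y^TS_{\hat h}Y/n\le Y^TS_{h_1}Y/n=O_P(h_1^{-d}/n).
\]
By \eqref{eq:embed} and Lemma~\ref{lem:gauss}(a), the posterior concentrates on $\{\|\partial^kf\|_\infty\le n^{-1/2}(\log n)^C\}$. This radius is $o(r_n(k,p))$, while $\|\partial^kF_n\|_p\gtrsim r_n(k,p)$ by Step~1.
\end{proof}

\subsection{Proofs in Section~\ref{sec:key}}

Let $K_x=K(\cdot,x)$, $T_n=n^{-1}\sum_iK_{X_i}\otimes K_{X_i}$ and $T=\EE T_n$, viewed as operators on $\bbH$. Then $a_h(f,g)=\langle f,(T_n+\lambda)g\rangle_\bbH$. The nonzero eigenvalues of $T_n$ and $T$ are the $u_i$ and the $\mu_i$.

\begin{proof}[Proof of Lemma~\ref{lem:design}]
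Suppose first that $\|f\|_h$ is replaced by $\|f\|_2+h^\alpha\|f\|_\bbH$. Then \eqref{eq:embed} and \eqref{eq:holder} are the scaled Sobolev inequalities. They follow by extending $f$ and applying the Cauchy--Schwarz inequality to its Fourier transform.

In particular, $w_i=(T+\lambda_n)^{-1/2}K_{X_i}$ satisfies $\|w_i\|_\bbH^2\le b:=Ch_n^{-d}$. For large $n$ we also have $1/2\le\|\EE\,w_i\otimes w_i\|\le1$. For independent copies with these two properties, the operator Bernstein inequality \citep{Min} gives
\[
\PP\Big(\Big\|n^{-1}\sum_iw_i\otimes w_i-\EE\,w_1\otimes w_1\Big\|>\tfrac12\Big)\lesssim b\,e^{-cn/b}\to0 .
\]
Off this event,
\[
\tfrac12(T+\lambda)\preceq T_n+\lambda\preceq\tfrac32(T+\lambda)
\]
for $\lambda=\lambda_n$, and hence for all $\lambda\ge\lambda_n$. This gives the norm equivalence, and with it \eqref{eq:embed} and \eqref{eq:holder}. The min--max principle gives the two-sided bounds on $u_i$.

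Next, by \eqref{eq:embed},
\[
\tr S_\lambda=n^{-1}\sum_i\langle K_{X_i},(T_n+\lambda)^{-1}K_{X_i}\rangle_\bbH\lesssim h^{-d}.
\]
Since $\tr S_t\lesssim1/t$ for $t\ge1$, we get $L(\lambda)=\int_\lambda^\infty\tr S_t\,dt/t\lesssim h^{-d}$.

Finally, with probability $1-O(1/n)$ the design points are $n^{-3/d}$-separated. Any $y\in\bbR^n$ is then interpolated by a sum of $n$ disjoint bumps whose squared $\bbH$ norm is at most $n^Cy^Ty$. The minimal squared norm of an interpolant is $y^TK(X,X)^{-1}y$. Hence $u_n\ge n^{-C}$, after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $W$ be a centered Gaussian process whose covariance is dominated by $n^{-1}(T_n+\lambda)^{-1}$. This means that $\operatorname{Var}\ell(W)\le n^{-1}\sup_{\|\phi\|_h\le1}\ell(\phi)^2$ for continuous linear functionals $\ell$ on $\bbH$.

By \eqref{eq:embed} and \eqref{eq:holder}, the standard deviation of $\partial^kW(x)$ is $\lesssim s_{k,2}(h)$. That of an increment is $\lesssim s_{k,2}(h)(|x-y|/h)^\vartheta$. So $W$ has continuous derivatives of order $|k|$, and
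\begin{equation}\label{eq:W}
\EE\|\partial^kW\|_p\lesssim s_{k,p}(h).
\end{equation}
Here we use Fubini's theorem for $p<\infty$ and Dudley's entropy bound for $p=\infty$. This proves (a).

We have $Z_\lambda=(T_n+\lambda)^{-1}\xi$, where $\xi=n^{-1}\sum_i\eps_iK_{X_i}$ has covariance $T_n/n$. So \eqref{eq:W} applies to $Z_\lambda$, and (c) follows from the Borell--TIS inequality.

For (b), write $Z_{\lambda'}=\int_{\lambda'}^\infty W_t\,dt/t$ with $W_t=t(T_n+t)^{-2}\xi$. The covariance of $W_t$ is dominated by $n^{-1}(T_n+t)^{-1}$. For $t\ge1$ it is also dominated by $C(nt)^{-1}(T_n+1)^{-1}$. The expectation in (b) is therefore at most a constant times
\[
\int_\lambda^1s_{k,p}(t^{1/(2\alpha)})\frac{dt}t+s_{k,p}(1)\int_1^\infty t^{-3/2}\,dt\lesssim s_{k,p}(h).
\]

For (d), diagonalize $G$. Then $\eps^TS_{h'}\eps=\sum_is_iz_i^2$, where $1\ge s_1\ge\dots\ge s_n\ge0$. The $z_i$ are independent standard normals that do not depend on $h'$. Summation by parts gives
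\[
\sum_is_i(z_i^2-1-\eta)\le\sup_{j\ge0}\sum_{i\le j}(z_i^2-1-\eta).
\]
The right side is $O_P(1)$ by the strong law of large numbers.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mmle}]
(a) Let $y$ be any data vector and let $h\le h'$. Then $J_h(\phi_{h'})\le J_{h'}(\phi_{h'})$, so \eqref{eq:quad} gives
\[
n\|\phi_{h'}-\phi_h\|_h^2\le y^T(S_h-S_{h'})y.
\]
Apply this with $y=Y$ and with $y=\eps$. Finally, by \eqref{eq:mmle},
\[
1-\frac{Q(h)}{Q(\hat h)}\le\log\frac{Q(\hat h)}{Q(h)}\le\frac{L(h)-L(\hat h)}n\le\frac{L(h)}n .
\]

(b) We use a Hellinger affinity bound of the kind familiar from sieve likelihood theory \citep{WS}. Condition on the design, and let $y_i$ be the coordinates of $Y$ in the eigenbasis of $G$. They are independent $N(\theta_i,1)$ variables. Up to a constant, the log marginal likelihood is
\[
\ell(v)=-\tfrac12\sum_i(\log v_i+y_i^2/v_i),\qquad v_i=\sigma^2(1+u_i/\lambda).
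\]
With the same constant, the true log likelihood is $\ell_0=-\eps^T\eps/2$. Put $\Psi(v)=\sum_i\log\cosh(\frac12\log v_i)$.

The affinity between $N(0,v_i)$ and $N(\theta_i,1)$ is at most $\{\cosh(\frac12\log v_i)\}^{-1/2}$. Hence $\EE e^{(\ell(v)-\ell_0)/2}\le e^{-\Psi(v)/2}$. For fixed $v$, Markov's inequality gives
\begin{equation}\label{eq:chernoff}
\PP\{\ell(v)-\ell_0>-\Psi(v)/2+6\log n\}\le n^{-3}e^{-\Psi(v)/4}.
\end{equation}

We now make this uniform. Write $v_i=v_1(\lambda+u_i)/(\lambda+u_1)$, and round $v_1$ up to the grid $e^{\mathbb Z/n}$. If $\lambda>nu_1$, round $\lambda$ up to $\infty$. Otherwise round it up to the grid $\{u_nn^{-1}e^{j/n}:j\ge0\}$. Since $u_1\lesssim1$ and $u_n\ge n^{-C}$, only $O(n\log n)$ values of $\lambda$ arise.

The rounded vector $v'$ satisfies $v_i\le v_i'\le e^{2/n}v_i$. Thus $\ell(v)\le\ell(v')+1$ and $|\Psi(v)-\Psi(v')|\le1$. Keeping only the first term of $\Psi$ shows that $\sum_{v'}e^{-\Psi(v')/4}\lesssim n^2\log n$. Summing \eqref{eq:chernoff} over the grid, we find that with probability tending to one
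\begin{equation}\label{eq:unif}
\ell(v)-\ell_0\le-\Psi(v)/2+C\log n\qquad\text{for all }\sigma>0,\ 0<\lambda\le\infty .
\end{equation}

Let $m=h_*^{-d}=nh_*^{2\beta}$ and $B=\bm f^T(I-S_{h_*})\bm f$. By \eqref{eq:B}, $B=O_P(m)$. At the point $(\sigma,h)=(1,h_*)$,
\[
-2(\ell-\ell_0)\le L(h_*)+B+2\bm f^T(I-S_{h_*})\eps=O_P(m),
\]
because the last term has conditional variance at most $4B$. By \eqref{eq:unif}, all $(\sigma,\lambda)$ with at least this likelihood satisfy $\Psi(v)=O_P(m)$, uniformly.

Fix $\delta>0$. For large $n$, with probability at least $1-\delta$, each such $v$ has fewer than $i_0=\lceil C_\delta m\rceil$ coordinates outside $[1/2,2]$. The $v_i$ are nonincreasing, so $v_{i_0}\le2$ and $v_{i_1}\ge1/2$, where $i_1=\lfloor n/2\rfloor$. It follows that
\[
\sigma^2\le2,\qquad\sigma^2u_{i_0}/\lambda\le2,\qquad\tfrac12\le\sigma^2+2u_{i_1}/u_{i_0}.
\]
By Lemma~\ref{lem:design}, $u_{i_0}\asymp i_0^{-2\alpha/d}$ and $u_{i_1}\lesssim\lambda_n=o(u_{i_0})$. Hence $\sigma^2\ge1/4$ and $\lambda\ge u_{i_0}/8\ge c_\delta h_*^{2\alpha}$. These constraints define a compact subset of $(0,\infty)\times(0,\infty]$, so the maximum of the likelihood is attained.
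\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
We use Lemma~\ref{lem:offdiag} below and its notation. In particular, $[\cdot,\cdot]$ is the inner product of $\bbH$. Fix $x\in\mX$, and fix $q\ge2$ so large that $\omega:=d/q<\min(1/4,\alpha-\beta)$. Let $\chi_r(y)=\chi((y-x)/r)$, where $\chi$ is smooth, equals one on the unit ball, and is supported in the ball of radius two.

\emph{Step 1: two estimates in the norm $\|\cdot\|_h$.} Multiplication by $\chi_r$ is bounded for $\|\cdot\|_h$, uniformly in $r\ge h$. By \eqref{eq:equiv}, each $f\in\bbH$ has an extension to $\bbR^d$ with
\[
\|f\|_{H^s}\lesssim h^{-s}\|f\|_h\qquad(0\le s\le\alpha).
\]
If $f$ is supported in $\mX\cap B_\varrho$ with $\varrho\ge h$, then multiplying by $\chi_\varrho$ gives such an extension supported in $B_{2\varrho}$.

For $h\le r\le\operatorname{diam}\mX$, Lemma~\ref{lem:offdiag}(a,c) therefore yields
\begin{align}
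\lambda\big|[\chi_rf,\phi]-[f,\chi_r\phi]\big|&\lesssim(h/r)^{1/4}\|f\|_h\|\phi\|_h,\label{eq:near}\\
\lambda\big|[f,\phi]\big|&\lesssim(\varrho/r)^{d/2-\omega}(h/r)^{1/4}\|f\|_h\|\phi\|_h.\label{eq:far}
\end{align}
In \eqref{eq:far}, $f$ is supported in $\mX\cap B_\varrho$, $\phi$ vanishes on $\mX\cap B_r$, and $h\le\varrho\le r/8$.

\emph{Step 2: decay of the equivalent kernel.} Define $g\in\bbH$ by $a_h(g,\phi)=\partial^k\phi(x)$ for all $\phi\in\bbH$. By \eqref{eq:embed}, $\|g\|_h\lesssim h^{-|k|-d/2}$. Put $\theta_{-1}=1$ and $\theta_l=1-\chi_{2^lh}$ for $l\ge0$. Let
\[
E_l=\|\theta_lg\|_h,\qquad g_m=(\theta_{m-1}-\theta_m)g=(1-\theta_m)\theta_{m-1}g\quad(m\ge0).
\]
Then $g=\sum_mg_m$ is a finite sum, $g_m$ is supported in $B_{2^{m+1}h}$, and $\|g_m\|_h\lesssim E_{m-1}$.

Let $l\ge5$. The function $\theta_l^2g$ vanishes near $x$, so $a_h(g,\theta_l^2g)=0$. Insert $g=\theta_{l-5}g+\sum_{m\le l-5}g_m$ into the $\bbH$ part of this identity. Since $\theta_l\theta_{l-5}=\theta_l$, we obtain
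\[
E_l^2=\lambda\big([\theta_l\theta_{l-5}g,\theta_lg]-[\theta_{l-5}g,\theta_l^2g]\big)-\lambda\sum_{m\le l-5}[g_m,\theta_l^2g].
\]
Apply \eqref{eq:near} and \eqref{eq:far} with $r=2^lh$; if $r>\operatorname{diam}\mX$, then $E_l=0$. The numbers $\tilde E_l=2^{l(d/2-\omega)}E_l$ then satisfy
\[
\tilde E_l\le C2^{-l/4}\sum_{m=-1}^{l-1}\tilde E_m .
\]
This inequality also holds for $0\le l<5$, because $E_l\lesssim E_{-1}$.

The partial sums of $(\tilde E_l)$ are thus at most $\tilde E_{-1}\prod_{l\ge0}(1+C2^{-l/4})\lesssim\|g\|_h$. Hence $E_l\lesssim2^{-l(d/2+1/4-\omega)}\|g\|_h$. Since $\omega<1/4$,
\begin{equation}\label{eq:l1}
\sum_m(2^mh)^{d/2}\|g_m\|_h\lesssim h^{-|k|}.
\end{equation}

For $r\ge h_n$, the fraction of design points in $B_r$ is $\lesssim r^d$. Indeed, for $r\le1$ apply \eqref{eq:equiv} to $\chi_r$ at bandwidth $r$. By the Cauchy--Schwarz inequality and \eqref{eq:l1},
\begin{equation}\label{eq:lebesgue}
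n^{-1}\sum_i|g(X_i)|\lesssim h^{-|k|}.
\end{equation}

\emph{Step 3: the smooth part.} Let $\tilde g_m$ be the extension of $g_m$ from Step~1. It is supported in $B_\varrho$ with $\varrho=2^{m+2}h$. For dyadic $\rho\in[h,1]$ put $R=4\max(\varrho,\rho)$, and split
\[
\psi_\rho=\chi_R\psi_\rho+\sum_{r=R,2R,4R,\dots}(\chi_{2r}-\chi_r)\psi_\rho .
\]
By \eqref{eq:appC}, the first piece has $H^\alpha_q$ norm $\lesssim\rho^{\beta-\alpha}R^\omega$. The piece indexed by $r$ vanishes on $B_r$ and has $H^{\alpha-1/4}$ norm $\lesssim\rho^{\beta-\alpha+1/4}r^{d/2}$. It contributes nothing if $r>\operatorname{diam}\mX$. Lemma~\ref{lem:offdiag}(b,c) gives
\begin{align*}
|[g_m,\psi_\rho]|&\lesssim\varrho^{d/2}\rho^{\beta-\alpha}\|\tilde g_m\|_{H}\Big\{(R/\varrho)^\omega+\sum_r(r/\varrho)^\omega(\rho/r)^{1/4}\Big\}\\
&\lesssim\varrho^{d/2}\rho^{\beta-\alpha}(\rho/h)^\omega h^{-\alpha}\|g_m\|_h .
\end{align*}
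Sum over $\rho$, using $\omega<\alpha-\beta$, and then over $m$, using \eqref{eq:l1}. The result is
\begin{equation}\label{eq:smooth}
\lambda|[g,\bar f_h]|\lesssim h^{\beta-|k|}.
\end{equation}

\emph{Step 4: conclusion.} The normal equations give $a_h(f_h,g)=\langle f_0,g\rangle_n$. Therefore
\[
\partial^k(f_h-\bar f_h)(x)=\langle g,f_0-\bar f_h\rangle_n-\lambda[g,\bar f_h].
\]
By \eqref{eq:appC}, \eqref{eq:lebesgue} and \eqref{eq:smooth}, both terms are $O(h^{\beta-|k|})$, uniformly in $x$.
\end{proof}

\subsection{Auxiliary technical results}

Assume (C). Let $A=(\kappa^2-\Delta)^\alpha$, and give $H=H^\alpha(\bbR^d)$ the inner product $\langle U,W\rangle=\int(AU)W$. After multiplying $K$ by a constant, this is the RKHS of $K$ on $\bbR^d$.

Let $N=\{V\in H:V=0\text{ on }\mX\}$, and let $P$ be the orthogonal projection onto $N^\perp$. Then $Pf=f$ on $\mX$. The inner product in $\bbH$ of the restrictions of $f,\phi\in H$ is
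\[
[f,\phi]=\langle Pf,\phi\rangle=\langle f,P\phi\rangle .
\]
In the next two lemmas, norms are taken over $\bbR^d$ unless a set is indicated.

\begin{lemma}\label{lem:proj}
The projection $P$ is bounded in the norm of $H^\alpha_q$ for every $1<q<\infty$, and in the norms of $H^{\alpha\pm1/4}$.
\end{lemma}

\begin{lemma}\label{lem:offdiag}
Fix $r_0<\infty$ and $2\le q<\infty$, and put $\omega=d/q$. Let $x\in\mX$, $B_r=\{y:|y-x|\le r\}$, $0<r,\varrho\le r_0$ and $f,\phi\in H$.

(a) If $\chi_r=\chi((\cdot-x)/r)$ for a fixed $\chi\in C_c^\infty$, then
\[
\big|[\chi_rf,\phi]-[f,\chi_r\phi]\big|\lesssim r^{-2\alpha}\big(\|f\|_2+r^{\alpha-1/4}\|f\|_{H^{\alpha-1/4}}\big)\big(\|\phi\|_2+r^\alpha\|\phi\|_H\big).
\]

(b) If $f$ is supported in $B_\varrho$, then $|[f,\phi]|\lesssim\varrho^{d/2-\omega}\|f\|_H\|\phi\|_{H^\alpha_q}$.

(c) If in addition $\varrho\le r/4$ and $\phi=0$ on $\mX\cap B_r$, then
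\[
|[f,\phi]|\lesssim(\varrho/r)^{d/2-\omega}r^{-1/4}\|f\|_H\|\phi\|_{H^{\alpha-1/4}}.
\]
\end{lemma}

\subsection{Proofs of auxiliary technical results}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Since $P$ is self-adjoint, by duality it suffices to treat $E=H^{\alpha+1/4}$ and $E=H^\alpha_q$ with $q\ge2$. As $Pf$ depends only on $f|_\mX$, we may assume that $f$ is supported in a fixed ball. Then $\|f\|_H\lesssim\|f\|_E$. By the closed graph theorem it remains to show that $f\in E$ implies $Pf\in E$.

\emph{The case $d\ge2$.} We use the following regularity theorem, which belongs to the theory of Vishik and Eskin; see \citet[Theorem~2, with (1.8)]{Gr}. Let $\mathcal P$ be a classical elliptic pseudodifferential operator of order $m$, with type and factorization index $\mu$ relative to the smooth compact domain $\mX$. Let $t$ and $s$ lie in $(\mu-1/q',\mu+1/q)$. If $w\in H^t_q$ is supported in $\mX$, and the restriction of $\mathcal Pw$ to the interior of $\mX$ lies in $H_q^{s-m}(\mX)$, then $w\in H^s_q$.

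The operator $A^{-1}$ has an even symbol with principal part $|\xi|^{-2\alpha}$. So the theorem applies to it with $m=-2\alpha$ and $\mu=-\alpha$. The distribution $w=APf\in H^{-\alpha}$ is supported in $\mX$, because $Pf\perp N$. Also $A^{-1}w=f$ on $\mX$.

Taking $q=2$ and $s=-\alpha+1/4$ settles $E=H^{\alpha+1/4}$. For $E=H^\alpha_q$, suppose that $w\in H^{-\alpha}_{q_1}$ and $2\le q_1<q_2\le q$ with $1/q_1-1/q_2<1/(2d)$. Sobolev embedding gives $w\in H^t_{q_2}$ for some $t\in(-\alpha-1/2,-\alpha)$. The theorem then gives $w\in H^{-\alpha}_{q_2}$. Starting from $q_1=2$, finitely many steps reach $q$. Thus $Pf=A^{-1}w\in E$.

\emph{The case $d=1$.} Say $\mX=[0,1]$, and let $\Lambda=(\kappa-\partial)^\alpha$. Then $\langle U,W\rangle=\int\Lambda U\,\Lambda W$, and both $\Lambda$ and $\Lambda^{-1}$ preserve support in $(-\infty,0]$. Hence $P_-=\Lambda^{-1}1_{(-\infty,0)}\Lambda$ is the orthogonal projection onto the functions that vanish on $[0,\infty)$. It is bounded on $E$, because multiplication by the indicator is bounded on $L_q$ and on $H^{1/4}$.

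Write $f-Pf=V_-+V_+$, with supports in $(-\infty,0]$ and $[1,\infty)$. Since $P_-Pf=0$, we have $V_-=P_-f-P_-V_+$. On $(-\infty,1/2]$ the function $\Lambda V_+$ is smooth and decays exponentially, together with its derivatives. So $P_-V_+\in E$, and therefore $V_-\in E$. By reflection, $V_+\in E$ as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:offdiag}]
Write $U_r(y)=U(x+ry)$. For a cutoff $\eta\in C_c^\infty$ define
\[
\tau(U)=\int\frac{|U_r(y)|\,dy}{(1+|y|)^{d+2\alpha}},\qquad |U|_{s,q}=\|\eta U_r\|_{H^s_q}+\tau(U).
\]
We first prove two inequalities, valid for every $1<q<\infty$. Constants may depend on the cutoffs.

\emph{A commutator inequality.} If $\eta=1$ near the support of $\chi$ and $s+s'\ge2\alpha-1$, then
\begin{equation}\label{eq:com}
|\langle\chi_rU,W\rangle-\langle U,\chi_rW\rangle|\lesssim r^{d-2\alpha}|U|_{s,q}|W|_{s',q'}.
\end{equation}
Indeed, $\langle U,W\rangle=r^{d-2\alpha}\int(A_rU_r)W_r$, where $A_r=(\kappa^2r^2-\Delta)^\alpha$. Uniformly in $r\le r_0$, the kernel of $A_r$ is $O(|z|^{-d-2\alpha})$ off the origin. Also, $A_r$ is the sum of a pseudodifferential operator of order $2\alpha$ and a convolution with a bounded function, again with uniform bounds.

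Split $U_r$ and $W_r$ using $\eta$ and $1-\eta$. The terms involving $1-\eta$, and those from the bounded convolution, are $\lesssim\tau(U)\tau(W)$. What remains is a commutator of order $2\alpha-1$ acting between $\eta U_r$ and $\eta W_r$. This proves \eqref{eq:com}.

\emph{A Poincar\'e inequality.} For $0<s\le\alpha$,
\begin{equation}\label{eq:poi}
|U|_{s,q}\lesssim r^{-d/q}\big(\|U\|_{L_q(\mX\cap B_r)}+r^s\|U\|_{H^s_q}\big).
\end{equation}
To see this, let $D=\|(-\Delta)^{s/2}U_r\|_q\lesssim r^{s-d/q}\|U\|_{H^s_q}$. Split $U_r$ smoothly into frequencies below and above one. The high-frequency part has $H^s_q$ norm $\lesssim D$.

By Bernstein's inequality, each derivative of order at least $j=\lceil\alpha\rceil$ of the low-frequency part is $O(D)$ in the supremum norm. So this part equals a polynomial of degree less than $j$, plus a smooth remainder of size $O(D(1+|y|)^j)$. We have $j<2\alpha$, because $\alpha>1/2$. Hence both terms have a finite tail integral.

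Finally, $\mX\cap B_r$ contains a ball of radius $cr$. The coefficients of the polynomial are bounded by its $L_q$ norm on the rescaled copy of that ball. That norm is $\lesssim r^{-d/q}\|U\|_{L_q(\mX\cap B_r)}+D$. This proves \eqref{eq:poi}.

\medskip
(a) Let $U=Pf$ and $W=P\phi$. Then $[\chi_rf,\phi]=\langle\chi_rU,W\rangle$ and $[f,\chi_r\phi]=\langle U,\chi_rW\rangle$. Apply \eqref{eq:com} and \eqref{eq:poi} with exponent two, $s=\alpha-1/4$ and $s'=\alpha$. Then use Lemma~\ref{lem:proj}.

\medskip
(b) For $f$ supported in $B_\varrho$ we have $\|f\|_2\lesssim\varrho^\alpha\|f\|_H$, so $\|f\|_1\lesssim\varrho^{\alpha+d/2}\|f\|_H$. Estimate $A^{1/2}f$ on $B_{2\varrho}$ by H\"older's inequality. Outside $B_{2\varrho}$, use $|A^{1/2}f(y)|\lesssim\|f\|_1|y-x|^{-d-\alpha}$. This gives
\begin{equation}\label{eq:small}
\|f\|_{H^\alpha_{q'}}\lesssim\varrho^{d/2-\omega}\|f\|_H .
\end{equation}
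Since $[f,\phi]=\langle f,P\phi\rangle$, the claim follows from Lemma~\ref{lem:proj}.

\medskip
(c) Let $U=P\phi$ and $M=r^{\alpha-1/4-d/2}\|\phi\|_{H^{\alpha-1/4}}$. The function $U$ vanishes on $\mX\cap B_r$. So \eqref{eq:poi} and Lemma~\ref{lem:proj} give $|U|_{\alpha-1/4,2}\lesssim M$ for any fixed cutoff. We now raise the exponent of integrability.

Let $\chi$ be supported in the open unit ball, so that $\chi_rU\in N$. For $F\in C_c^\infty$ put $W=F-PF\in N$. Then $\langle\chi_rU,F\rangle=\langle\chi_rU,W\rangle$. Also $\langle U,\chi_rW\rangle=0$, because $\chi_rW\in N$. For any $2\le t<\infty$, we apply \eqref{eq:com}, then \eqref{eq:poi} to $W$, and then Lemma~\ref{lem:proj}. This gives
\[
|\langle\chi_rU,F\rangle|\lesssim r^{d-2\alpha}|U|_{\alpha-1,t}|W|_{\alpha,t'}\lesssim r^{d/t-\alpha}|U|_{\alpha-1,t}\|F\|_{H^\alpha_{t'}}.
\]
By duality, and by \eqref{eq:poi} applied to $\chi_rU$,
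\[
\|\chi_rU\|_{H^\alpha_t}\lesssim r^{d/t-\alpha}|U|_{\alpha-1,t},\qquad|\chi_rU|_{\alpha,t}\lesssim|U|_{\alpha-1,t}.
\]

We have $H^\alpha_t\subset H^{\alpha-1}_{t_1}$ whenever $t\le t_1<\infty$ and $1/t-1/t_1\le1/d$. So a bound $|U|_{\alpha-1,t}\lesssim M$ implies $|U|_{\alpha-1,t_1}\lesssim M$ for cutoffs supported where $\chi=1$. Start from $t=2$ and use finitely many nested cutoffs. We arrive at
\[
\|\chi_rU\|_{H^\alpha_q}\lesssim r^{\omega-\alpha}M
\]
for some $\chi_r$ that equals one on $B_{r/2}$.

Finally, $[f,\phi]=\langle f,\chi_rU\rangle+\langle f,(1-\chi_r)U\rangle$. By \eqref{eq:small}, the first term is $\lesssim\varrho^{d/2-\omega}r^{\omega-\alpha}M\|f\|_H$, which is the asserted bound. By the kernel estimate for $A$, the second term is
\[
\lesssim\|f\|_1r^{-2\alpha}\tau(U)\lesssim(\varrho/r)^{\alpha+d/2}r^{-1/4}\|f\|_H\|\phi\|_{H^{\alpha-1/4}},
\]
which is smaller.
\end{proof}

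\end{document}
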